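\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Df}{\mathsf{D}^{\mathsf f}}
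\newcommand{\perf}{\mathsf{perf}}
\newcommand{\mf}{\mathsf{mf}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}{\bm{f}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\del}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\shift}{\mathsf{\Sigma}}

\title[Thick subcategories over a Koszul complex]{Thick subcategories over a Koszul complex: arbitrary base rings and an optimal Brian\c{c}on--Skoda bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Pollitz showed that cohomological support classifies the thick subcategories over a Koszul complex on a regular ring. We strengthen their theorem in two ways. First, over any commutative ring, support classifies the thick tensor submodules of the category of dg modules that are perfect over the base; this settles a question they raised. Over a noetherian ring it classifies all thick subcategories exactly when the defining elements are linearly independent in the cotangent space at each singular closed point where they vanish. Second, over a regular ring we use discrete valuations to bound the number of cones needed to build one object from another. The bound has the shape of the Brian\c{c}on--Skoda theorem, and it is attained for all values of its parameters.
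\end{abstract}

\maketitle

\section*{Introduction}

A classification of thick subcategories answers a concrete question: when can an object $M$ be built from an object $N$ using shifts, cones and retracts? For perfect complexes over a commutative ring the answer depends only on supports, by the work of Hopkins \cite{Hopkins}, Neeman \cite{Neeman} and Thomason \cite{Thomason}. There are analogous theorems for complete intersections \cite{CI,Stevenson} and for matrix factorizations \cite{Hirano}.

Let $R$ be a commutative ring and $E$ the Koszul complex on a list $\f=f_1,\dots,f_n$ in $R$. Write $\Df(E/R)$ for the derived category of dg $E$-modules that are perfect over $R$. For regular $R$ this is the whole bounded derived category $\Df(E)$. Set
\[
A=R[\chi_1,\dots,\chi_n]\quad\text{with }|\chi_i|=-2\,,\qquad w=f_1\chi_1+\dots+f_n\chi_n\,.
\]
The curved BGG functor $\mathsf h$ sends $\Df(E/R)$ to the category $\perf(A,w)$ of perfect curved dg modules. The cohomological support $\V_E(M)$ is the support of $\mathsf hM$, a set of homogeneous primes of $A$, and $\supp(A,w)$ is the union of the supports of all objects of $\perf(A,w)$.

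Our starting point is the theorem of Liu and Pollitz \cite[Theorem~4.2]{LP}: if $R$ is regular, then $\V_E$ identifies the thick subcategories of $\Df(E)$ with the specialization closed subsets of $\supp(A,w)$. In \cite[Remark~4.11]{LP} they leave open whether, for singular $R$, the image of $\mathsf h$ is stable under the tensor action of $\perf(A,0)$, and they suggest that a classification would follow. Our first result confirms this, and determines over which noetherian rings the action can be ignored.

\begin{introthm}\label{thmA}
Let $R$ be any commutative ring.
\begin{enumerate}
\item The functor $\mathsf h\colon\Df(E/R)\to\perf(A,w)$ is an equivalence. In particular, $\perf(A,0)$ acts on $\Df(E/R)$.
\item The assignment $\T\mapsto\bigcup_{M\in\T}\V_E(M)$ is an isomorphism of lattices
\[
\left\{\begin{matrix}\text{Thick tensor submodules}\\ \text{of }\Df(E/R)\end{matrix}\right\}
\xrightarrow{\ \cong\ }
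\left\{\begin{matrix}\text{Thomason subsets}\\ \text{of }\supp(A,w)\end{matrix}\right\}.
\]
\item Assume $R$ is noetherian. Every thick subcategory of $\Df(E/R)$ is a tensor submodule if and only if the following holds:
\begin{equation}\tag{$*$}\label{star}
\parbox{0.75\textwidth}{for each maximal ideal $\m\supseteq(\f)$, either $R_\m$ is regular or $f_1,\dots,f_n$ are linearly independent in $\m/\m^2$.}
\end{equation}
If \eqref{star} fails, then uncountably many thick subcategories have the same support.
\end{enumerate}
\end{introthm}

Over a noetherian ring, Thomason means specialization closed. So for regular $R$ we recover the theorem of Liu and Pollitz, and for $n=0$ that of Hopkins and Neeman.

Our second result strengthens the conclusion when $R$ is regular, by counting cones. Let $\thick^m(N)$ consist of the objects built from $N$ in $m$ layers; see \ref{ghosts}. If $V$ is a discrete valuation ring containing $A$, then $V\otimes_A\mathsf hM$ is a matrix factorization of $w$ over $V$. Let $\ell(M,N)$ be the infimum of the integers $\ell\geqslant1$ such that
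\[
V\otimes_A\mathsf hM\in\thick^\ell(V\otimes_A\mathsf hN)\quad\text{for all such }V.
\]
This condition can be read off from the minors of the two differentials; see Lemma~\ref{dvr}. A regular ring is a finite product of domains, so we state the result for domains.

\begin{introthm}\label{thmB}
Let $R$ be a regular domain such that $d=\dim R+n$ is finite and positive.
\begin{enumerate}
\item For $M,N$ in $\Df(E)$, the number $\ell=\ell(M,N)$ is finite if and only if $\V_E(M)\subseteq\V_E(N)$. In that case
\[
\thick^m(M)\subseteq\thick^{\,d\ell(m+d-1)}(N)\quad\text{for all }m\geqslant1\,.
\]
\item The bound is optimal for all $d,\ell,m\geqslant1$. If $R$ is local and $\f$ lies in a large enough power of its maximal ideal, depending only on $d,\ell,m$, then there are $M,N$ with $\ell(M,N)=\ell$ and
\[
\thick^m(M)\not\subseteq\thick^{\,d\ell(m+d-1)-1}(N)\,.
\]
\end{enumerate}
\end{introthm}

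Taking $m=1$, the number of layers needed to build a nonzero $M$ from $N$ lies between $\ell$ and $d^2\ell$. Part (2) applies both to exterior algebras and to complete intersection rings. The model for (1) is the Brian\c{c}on--Skoda containment $\overline{I^{m+d-1}}\subseteq I^m$ in a regular ring of dimension $d$ \cite{LS,LT}, and (2) shows that the extra factor $d$ is unavoidable. An earlier bound on the number of cones, for isolated hypersurface singularities and in terms of the Tjurina algebra, is due to Ballard, Favero and Katzarkov \cite{BFK}.

Both theorems refine the invariance under Grothendieck duality proved in \cite[Corollary~4.9]{LP}.

\begin{introcor}\label{corC}
Over any commutative ring, each thick tensor submodule of $\Df(E/R)$ is stable under $\RHom_E(-,E)$. In the setting of Theorem~\ref{thmB}, the object $\RHom_E(M,E)$ lies in $\thick^{d^2}(M)$ for every $M$ in $\Df(E)$.
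\end{introcor}

Theorem~\ref{thmA}(1) extends the equivalence that Martin \cite{Martin} proved for regular rings; for related equivalences over singular bases see Burke and Walker \cite{BW}. Given (1), the noetherian case of (2) is \cite[Theorem~3.5]{LP}, and we remove that hypothesis in Section~\ref{s_tensor}. The obstruction in (3) is the set of eigenvalues of an operator constructed in the manner of Eisenbud \cite{Eisenbud}.

Theorem~\ref{thmB} follows from results on curved dg modules in Section~\ref{s_BS}, where ghost maps are studied on a blowup. Proving Brian\c{c}on--Skoda theorems on a blowup goes back to Lipman and Teissier \cite{LT}. Descending along a derived splitting is the method of Ma, McDonald, R.G.\ and Schwede \cite{MMRS}, and the splitting we use is due to Bhatt \cite{Bhatt}. The three results above are deduced in Section~\ref{s_koszul}.

\section{Curved dg modules and ghost maps}

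In the first three sections $A$ is a commutative graded ring concentrated in even degrees, $w$ is in $A_{-2}$, and $\otimes$ means $\otimes_A$.

\begin{chunk}\label{curved}
An object of $\perf(A,w)$ is a finitely generated graded projective $A$-module $P$ with an $A$-linear map $\del$ of degree $-1$ satisfying $\del^2=w\cdot\id^P$. Morphisms are homotopy classes of chain maps, and $\perf(A,w)$ is triangulated. Curvatures add under $\otimes$ and change sign under $(-)^\vee=\Hom_A(-,A)$. Thus $\Hom_A(P,Q)\cong Q\otimes P^\vee$ lies in $\perf(A,0)$ for $P,Q$ in $\perf(A,w)$. A thick subcategory is a \textbf{tensor submodule} if it is stable under $C\otimes-$ for all $C$ in $\perf(A,0)$. See \cite[Sections~1 and~2]{LP} for details.

For homogeneous $a,b$ with $|a|+|b|=-2$, let $\{a,b\}$ be the free object of rank two in $\perf(A,ab)$ with differential $\left(\begin{smallmatrix}0&a\\ b&0\end{smallmatrix}\right)$. Both $a$ and $b$ act null-homotopically on it.

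For an ungraded $A$-algebra $B$, let $\mf(B,w)$ be the analogous category of $\Z/2$-graded objects, that is, of matrix factorizations. Remembering only the parity of degrees gives an exact functor $P\mapsto P_B=B\otimes P$ from $\perf(A,w)$ to $\mf(B,w)$.
\end{chunk}

\begin{chunk}\label{flat}
Let $X$ be in $\perf(A,0)$ or in $\mf(B,0)$. Tensoring with $X$ and totalizing takes quasi-isomorphisms between \emph{bounded} complexes of modules to quasi-isomorphisms. Indeed, $X$ is a flat module, and a bounded exact complex is spliced from finitely many short exact sequences.
\end{chunk}

\begin{chunk}\label{ghosts}
Let $Q$ be an object of a triangulated category. Set $\thick^0(Q)=0$, and let $\thick^1(Q)$ consist of the retracts of finite sums of shifts of $Q$. For $r\geqslant2$, let $\thick^r(Q)$ consist of the retracts of extensions of an object of $\thick^1(Q)$ by one of $\thick^{r-1}(Q)$. The union is the thick subcategory $\thick(Q)$ generated by $Q$; see \cite{ABIM}.

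A morphism is a \textbf{$Q$-ghost} if $\Hom(\shift^iQ,-)$ sends it to zero for all $i$. The ghost lemma states that if $P$ is in $\thick^r(Q)$, then each composite of $r$ $Q$-ghosts is a $P$-ghost; see \cite{Christensen} or \cite[Section~2]{BFK}.
\end{chunk}

A \textbf{$Q$-filtration of length $r$} of an object $T$ of $\perf(A,w)$ is a chain of curved dg submodules $0=T_0\subseteq\dots\subseteq T_r=T$ whose successive quotients are finite sums of shifts of $Q$. The following converse of the ghost lemma is well known; compare \cite{Christensen,Letz}.

\begin{lemma}\label{converse}
Assume $A$ is noetherian, and let $P,Q$ be in $\perf(A,w)$. There are $Q$-ghosts $P=P_0\to P_1\to\cdots$ such that, for each $r$, the following are equivalent:
\begin{enumerate}
\item $P$ is in $\thick^r(Q)$;
\item each composite of $r$ $Q$-ghosts is a $P$-ghost;
\item the morphism $P\to P_r$ is zero;
\item $P$ is a retract of an object with a $Q$-filtration of length $r$.
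\end{enumerate}
\end{lemma}

\begin{proof}
Finitely many homogeneous generators of the $A$-module $\h(\Hom_A(Q,P_i))$ define a map to $P_i$ from a finite sum of shifts of $Q$. Let $P_{i+1}$ be its mapping cone. Then $P_i\to P_{i+1}$ is a $Q$-ghost, and $P_r/P$ has a $Q$-filtration of length $r$. The triangle $\shift^{-1}(P_r/P)\to P\to P_r\to$ shows that (3) implies (4). The ghost lemma gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) and (4)$\Rightarrow$(1) are clear.
\end{proof}

\section{Tensor submodules without chain conditions}\label{s_tensor}

For a homogeneous ideal $\mathfrak a$, let $\mathcal Z(\mathfrak a)$ be the set of homogeneous primes containing it. A \textbf{Thomason subset} is a union of sets $\mathcal Z(\mathfrak a)$ with $\mathfrak a$ finitely generated. We write $\kappa(\p)$ for the graded residue field at a homogeneous prime $\p$.

\begin{chunk}\label{support}
The \textbf{support} $\supp P$ of an object of $\perf(A,w)$ is the set of homogeneous primes $\p$ such that $\kappa(\p)\otimes P$ is not contractible. If $w\notin\p$, then $\kappa(\p)\otimes P$ has invertible differential and is contractible \cite[2.5]{LP}. If $w\in\p$, it is homotopy equivalent to its homology. In both cases it is contractible exactly when the rank of its differential is at least half its own rank.

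If $P$ has constant rank, set $\rho(P)=\lceil\frac12\rank P\rceil$ and let $I(P)$ be the ideal of minors of size $\rho(P)$ of $\del^P$. In general, $A$ is a finite product of graded rings over which $P$ has constant rank, and we define $I(P)$ factor by factor. It is a finitely generated homogeneous ideal, and
\[
\supp P=\mathcal Z(I(P))\,.
\]
The objects supported in a given set form a thick subcategory. The K\"unneth formula gives $\supp(C\otimes P)=\supp C\cap\supp P$ for $C$ in $\perf(A,0)$. For noetherian $A$, the support is also the zero set of the annihilator of $\id^P$ in $\perf(A,w)$, by \cite[Lemma~2.7]{LP}.
\end{chunk}

The next lemma is a form of the nilpotence argument of \cite{Hopkins,Neeman,Thomason}.

\begin{lemma}\label{nilpotence}
Let $S$ be a dg $A$-algebra that is projective as a graded $A$-module, and let $\zeta\in S_0$ be a cycle. If $\zeta$ is a boundary in $\kappa(\p)\otimes S$ for every homogeneous prime $\p$, then some power of $\zeta$ is a boundary in $S$.
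\end{lemma}

\begin{proof}
Call a homogeneous ideal $\mathfrak a$ good if some power of $\zeta$ is homologous to a cycle in $\mathfrak aS$. The unit ideal is good, and so are products of good ideals and ideals containing a good one. Suppose $0$ is not good. By Zorn's lemma there is a homogeneous ideal $\p$ maximal among those that are not good, and $\p$ is prime.

Work in $S/\p S$, which is torsion-free over $A/\p$. By hypothesis $s\zeta=\del x$ for some homogeneous $s\notin\p$. As $\p+(s)$ is good, $\zeta^r=\del x'+sy$ for some $r$, and $y$ is a cycle because $sy$ is. Then $\zeta^{r+1}=\del(x'\zeta)+y\,\del x$ is a boundary. Hence $\p$ is good, a contradiction.
\end{proof}

\begin{theorem}\label{tensor}
If $P,Q$ are in $\perf(A,w)$ and $\supp P\subseteq\supp Q$, then $P$ is in $\thick(C\otimes Q)$ for some $C$ in $\perf(A,0)$. Consequently, the maps
\[
\sigma(\T)=\bigcup_{P\in\T}\supp P\quad\text{and}\quad\tau(\mathcal W)=\{P\mid\supp P\subseteq\mathcal W\}
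\]
are inverse bijections between the thick tensor submodules of $\perf(A,w)$ and the Thomason subsets contained in $\supp(A,w)$.
\end{theorem}

\begin{proof}
Let $U$ be the cone of the evaluation $Q^\vee\otimes Q\to A$, and $\eta\in U$ the image of $1$. Let $S$ be the tensor product of the tensor algebra on $U$ with $\Hom_A(P,P)$, and set $\zeta=\eta\otimes\id^P$. For $\p\in\supp Q$, evaluation is surjective in homology over $\kappa(\p)$, so $\eta$ becomes a boundary. For the other primes $\id^P$ becomes a boundary. By Lemma~\ref{nilpotence}, the morphism $\zeta^r\colon P\to U^{\otimes r}\otimes P$ is zero for some $r$. It is a composite of morphisms whose cones are shifts of $(Q^\vee\otimes U^{\otimes i}\otimes P)\otimes Q$, for $0\leqslant i<r$. So $C=\bigoplus_{i<r}Q^\vee\otimes U^{\otimes i}\otimes P$ has the required property.

The maps $\sigma$ and $\tau$ are well defined by \ref{support}, and clearly $\sigma\tau(\mathcal W)\subseteq\mathcal W$ and $\T\subseteq\tau\sigma(\T)$. Given $\p\in\mathcal W$, choose $P$ with $\p\in\supp P$, and homogeneous elements $a_i$ with $\p\in\mathcal Z(a_1,\dots,a_r)\subseteq\mathcal W$. The support of $\{a_1,0\}\otimes\dots\otimes\{a_r,0\}\otimes P$ contains $\p$ and lies in $\mathcal W$. Hence $\sigma\tau(\mathcal W)=\mathcal W$.

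The homogeneous primes form a compact space in the constructible topology, and supports are open and closed in it. So if $P$ is in $\tau\sigma(\T)$, then $\supp P\subseteq\supp Q$ for a finite sum $Q$ of objects of $\T$. The first assertion puts $P$ in $\T$.
\end{proof}

\section{A Brian\c{c}on--Skoda theorem for curved dg modules}\label{s_BS}

In this section the underlying ring of $A$ is a regular domain of Krull dimension $d$, with $1\leqslant d<\infty$. We begin with matrix factorizations over a discrete valuation ring.

\begin{chunk}\label{normal_form}
Let $V\supseteq A$ be a discrete valuation ring with valuation $v$ and uniformizer $t$. Set $h=v(w)$, which may be infinite. For integers $0\leqslant i\leqslant h$, let $L_i$ be the factorization $(t^i,w/t^i)$ in $\mf(V,w)$. If $w=0$, let $L_\infty$ be $V$ with zero differential. If $w\neq0$, then $L_{h-i}\cong\shift L_i$. By the Smith normal form, each $X$ in $\mf(V,w)$ is a direct sum of shifts of objects $L_i$ with $i\leqslant h/2$.

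Let $v(X)$ be the largest index that occurs, with $v(0)=0$. It is the valuation of the annihilator of $\id^X$. Hence $v$ does not increase on retracts and is subadditive on triangles.
\end{chunk}

\begin{lemma}\label{dvr}
Let $X,Y$ be in $\mf(V,w)$.
\begin{enumerate}
\item Let $e_1\leqslant e_2\leqslant\cdots$ be the valuations of the invariant factors of $\del^X$. They determine the summands of $X$ up to shift. If $X$ has positive rank, then $v(X)=e_{\rho}$ for $\rho=\lceil\frac12\rank X\rceil$.
\item For $\ell\geqslant2$, one has $X\in\thick^\ell(Y)$ if and only if $v(X)\leqslant\ell\,v(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A summand $L_i$ with $i$ finite contributes the two values $i\leqslant h/2$ and $h-i\geqslant h/2$. A summand $L_\infty$ contributes the single value $\infty$. Both claims follow.

(2) Subadditivity gives necessity. For sufficiency set $a=v(Y)$. If $a=0$, then $X=0$. If $a=\infty$, note that each $L_i$ with $i$ finite is a shift of the cone of $t^i$ on $L_\infty$. So let $0<a<\infty$, and recall that $2a\leqslant h$.

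Take integers $e,j$ with $0\leqslant j\leqslant\min(a,e)$ and $a+e\leqslant h$, and set $\phi=\left(\begin{smallmatrix}t^a&t^j\\0&t^e\end{smallmatrix}\right)$. Then $w\phi^{-1}$ is upper triangular with entries in $V$, and $\phi$ has invariant factors $t^j$ and $t^{a+e-j}$. So the factorization $(\phi,w\phi^{-1})$ yields a triangle
\[
L_a\to L_j\oplus L_{a+e-j}\to L_e\to\shift L_a\,.
\]
With $e=a$ we get $L_b\in\thick^2(L_a)$ for all $b\leqslant2a$. With $j=0$ and $e=b-a$, induction on $\ell$ gives $L_b\in\thick^\ell(L_a)$ for all $b\leqslant\min(\ell a,h)$.
\end{proof}

\begin{definition}
For $P,Q$ in $\perf(A,w)$, let $\ell(P,Q)$ be the infimum of the integers $\ell\geqslant1$ such that $P_V\in\thick^\ell(Q_V)$ for every discrete valuation ring $V\supseteq A$. We abbreviate $v(P_V)$ to $v(P)$.
\end{definition}

\begin{proposition}\label{finite}
If $I(Q)^r\subseteq I(P)$ for some $r\geqslant1$, then $\ell(P,Q)\leqslant\max\{2,r\rho(Q)\}$. In particular, $\ell(P,Q)$ is finite if $\supp P\subseteq\supp Q$.
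\end{proposition}

\begin{proof}
Lemma~\ref{dvr}(1) gives $v(P)\leqslant v(I(P))\leqslant r\,v(I(Q))\leqslant r\rho(Q)\,v(Q)$. Now apply Lemma~\ref{dvr}(2) and \ref{support}.
\end{proof}

The next two lemmas pass from a regular local ring to its valuations and back. The first accounts for the factor $d$ in Theorem~\ref{thmB}, and the second for the summand $d-1$. In both, $B$ is a regular local ring with $1\leqslant\dim B\leqslant d$.

\begin{lemma}\label{base_change}
Let $\alpha$ be a composite of $d$ morphisms in $\mf(B,0)$, each zero in homology. Then $\h(L\otimes_B\alpha)=0$ for every torsion-free $B$-module $L$.
\end{lemma}

\begin{proof}
As $L$ embeds in a flat module, its flat dimension is at most $d-1$. We show by induction that $r+1$ morphisms suffice for any module $L$ of flat dimension at most $r$. This is clear for $r=0$. Otherwise choose an exact sequence $0\to L'\to F\to L\to0$ with $F$ free. It gives exact sequences, natural in $X$,
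\[
\h(F\otimes_BX)\to\h(L\otimes_BX)\to\h(L'\otimes_BX)\,.
\]
By induction, the first $r$ morphisms send each class in the middle term to one that lifts to the left term. The last morphism kills the lift.
\end{proof}

\begin{lemma}\label{blowup}
Let $\alpha_1,\dots,\alpha_r$ be morphisms in $\mf(B,0)$ with $\h(V\otimes_B\alpha_i)=0$ for every discrete valuation ring $V\supseteq B$. There is a proper surjective morphism $Y\to\spec B$ such that $Y$ is covered by $d$ affine open sets, and $\h(C\otimes_B\alpha_i)=0$ for all $i$ and all affine open sets $\spec C\subseteq Y$.
\end{lemma}

\begin{proof}
Over a local domain, a matrix $\phi$ whose ideals of minors are all principal is equivalent to a diagonal matrix. Indeed, some entry $b$ generates $I_1(\phi)$, so $\phi$ is equivalent to $(b)\oplus\phi'$ with $b$ dividing $\phi'$. Then $I_j(\phi)=bI_{j-1}(\phi')$, and induction applies.

Let $Y_0$ be the blowup of the product of all nonzero ideals of minors of the differentials of the sources and targets of the $\alpha_i$. By the above, $Y_0$ has a finite cover by affine open sets $\spec C$ over which these differentials are equivalent to diagonal matrices.

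Fix such a $C$ and one of the maps $\alpha\colon X\to X'$. The cycles of $C\otimes_BX$ have a basis $(z_j)$ that remains a basis of the cycles over every domain containing $C$. Also, $C\otimes_BX'$ has a basis $(\epsilon_k)$ such that its boundaries are spanned by elements $b_k\epsilon_k$. Write $\alpha(z_j)=\sum_kc_{jk}\epsilon_k$. For a domain $C'\supseteq C$ we then have
\[
\h(C'\otimes_B\alpha)=0\iff c_{jk}\in b_kC'\ \text{ for all }j,k\,.
\]
This holds for every discrete valuation ring $C'\supseteq C$. Thus $c_{jk}=0$ if $b_k=0$, and otherwise $c_{jk}/b_k$ is integral over $C$, by the valuative criterion \cite[Section~6.8]{HS}.

The normalization of $\mathcal O_{Y_0}$ is the directed union of its coherent subalgebras. One of them contains all of these finitely many local sections; let $Y\to Y_0$ be the corresponding finite morphism. Each $\mathcal O_Y\otimes_B\alpha_i$ is zero on homology sheaves, as required.

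Finally, the closed fiber of $Y_0$ has dimension at most $d-1$, since the analytic spread of a proper ideal is at most $\dim B$. So it is covered by sets $D_+(s_1),\dots,D_+(s_d)$ with $s_i$ homogeneous of positive degree in the Rees algebra. These sets cover $Y_0$, as it is proper over a local ring. Their preimages are affine and cover $Y$.
\end{proof}

\begin{theorem}\label{BS}
Let $P,Q$ be in $\perf(A,w)$, and let $\ell\geqslant\ell(P,Q)$ be an integer. Then
\[
\thick^m(P)\subseteq\thick^{\,d\ell(m+d-1)}(Q)\quad\text{for all }m\geqslant1\,.
\]
\end{theorem}

\begin{proof}
Let $T$ have a $P$-filtration $(T_i)$ of length $m$. Let $\phi=\phi_{m+d-1}\cdots\phi_1$, where each $\phi_k$ is a composite of $d\ell$ $Q$-ghosts. By Lemma~\ref{converse} it suffices to prove that $\h(\Hom_A(T,\phi))=0$. This can be checked after localizing at a maximal ideal of $A$, homogeneous or not. Let $B$ be such a localization. We extend scalars to $B$ without changing notation.

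Let $V\supseteq B$ be a discrete valuation ring. By Lemma~\ref{base_change}, applied to $\Hom_B(Q,-)$, a composite of $d$ $Q$-ghosts becomes a $Q_V$-ghost over $V$. By the ghost lemma, each $\phi_k$ therefore becomes a $P_V$-ghost. Hence Lemma~\ref{blowup} applies to the maps $\alpha_k=\Hom_B(P,\phi_k)$. Let
\[
C=(C^0\to\dots\to C^{d-1})
\]
be the alternating \v{C}ech complex of $\mathcal O_Y$ for the resulting cover by $d$ affine open sets. Then $\h(C^j\otimes_B\alpha_k)=0$ for all $j,k$.

For $X$ in $\mf(B,w)$ set $G^i(X)=\Hom_B(T/T_i,X)$, where $T_i=0$ for $i\leqslant0$ and $T_i=T$ for $i\geqslant m$. Filter the total complex $C\otimes_B\Hom_B(T,X)$ by the subcomplexes
\[
F^s(X)=\bigoplus_{j=0}^{d-1}C^j\otimes_BG^{s-j}(X)\,.
\]
Here $F^0$ is the whole complex and $F^{m+d-1}=0$. The filtration of $T$ splits as a filtration of modules, and the \v{C}ech differential maps $F^s$ to $F^{s+1}$. So $F^s/F^{s+1}$ is, naturally in $X$, a direct sum of shifts of complexes $C^j\otimes_B\Hom_B(P,X)$. Each $\phi_k$ is zero on its homology, and thus sends the image of $\h(F^s)$ in $\h(F^0)$ into the image of $\h(F^{s+1})$. It follows that $\phi$ is zero on $\h(F^0)$.

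By \cite[Theorem~1.2]{Bhatt}, the map $B\to\mathsf R\Gamma(Y,\mathcal O_Y)$ has a left inverse in $\D(B)$ whenever $B$ is regular and $Y\to\spec B$ is proper and surjective. So there is a chain map from $C$ to a bounded complex $C'$ such that $B\to C\to C'$ is a quasi-isomorphism. By \ref{flat}, the natural map $\h(\Hom_B(T,X))\to\h(F^0(X))$ is injective. Therefore $\h(\Hom_B(T,\phi))=0$.
\end{proof}

\begin{corollary}
Let $p\geqslant2$ and $q\geqslant1$ be integers with $q\,v(P)\leqslant p\,v(Q)$ for every discrete valuation ring $V\supseteq A$. Then $\thick^{qm}(P)\subseteq\thick^{\,dp(m+d-1)}(Q)$ for all $m\geqslant1$.
\end{corollary}

\begin{proof}
Let $T$ have a $P$-filtration of length $qm$, and set $P'=\bigoplus_{i=1}^mT_{qi}/T_{q(i-1)}$. Then $T$ is in $\thick^m(P')$ and $v(P')\leqslant q\,v(P)$. So $\ell(P',Q)\leqslant p$ by Lemma~\ref{dvr}, and Theorem~\ref{BS} applies.
\end{proof}

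We now show that Theorem~\ref{BS} cannot be improved.

\begin{theorem}\label{sharp}
Let $\ell,m\geqslant1$, and set
\[
p=\ell(m+d-1)\,,\quad a=p(d-1)+d\,,\quad c=\ell a\,,\quad s=(m+d)c\,.
\]
Suppose that a homogeneous regular sequence $\bm x=x_1,\dots,x_d$ generates a maximal ideal $\m$ of $A$, and that $w\in\m^{2s}$. Then there are $P,Q$ in $\perf(A,w)$ with $\ell(P,Q)=\ell$ and $\thick^m(P)\not\subseteq\thick^{dp-1}(Q)$.
\end{theorem}

\begin{proof}
It is enough to obtain the non-containment with $\ell(P,Q)\leqslant\ell$, since Theorem~\ref{BS} then forces equality. In the first three steps the curvature is zero. Shifts are suppressed.

\emph{Step 1: the objects.} The ideal $(X_1,\dots,X_d)^b$ of $\Z[X_1,\dots,X_d]$ has a $\Z^d$-graded free resolution $G(b)$ of length $d-1$ with linear differentials, in which $G(b)_0$ is free on the monomials of degree $b$; see \cite{BE}. Write $G(b;\bm y)$ for its specialization at a sequence $\bm y$. It resolves $(\bm y)^b$ if $\bm y$ is regular.

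For a graded module $L$ with a finite free resolution, let $D(L)\in\perf(A,0)$ be the dual of the totalized resolution. Then $D$ takes short exact sequences to triangles. By \ref{flat}, a morphism $\alpha$ is a $D(L)$-ghost exactly when $\h(L\otimes\alpha)=0$. Set $J=(x_1^c,\dots,x_d^c)$ and
\[
Q=D(A/\m^a)\,,\qquad P=D(\m^c/J^2)\oplus D(A/J)\,,\qquad W=D(\m^c/J^{m+1})\,.
\]
Each $J^i/J^{i+1}$ is free over $A/J$, so $W$ is in $\thick^m(P)$.

\emph{Step 2: $\ell(P,Q)\leqslant\ell$.} Let $V\supseteq A$ be a discrete valuation ring. Write $\m V=gV$ and $x_i=gy_i$, and let $[g^i]$ be the cone of $g^i$ on $V$. Some $y_i$ is a unit, so the augmented complex $G(b;\bm y)\to V$ is split exact. Therefore $G(b;\bm x)_V$ is the sum of $V$ and copies of $[g]$, which are present exactly when $d\geqslant2$. The augmentation is $g^b$ on $V$ and zero on the other summands. Likewise $G(b;\bm x^c)_V$ is the sum of $V$ and copies of $[g^c]$, with augmentation $g^{bc}$.

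The module $\m^c/J^2$ is resolved by the cone of a map $\psi\colon G(2;\bm x^c)\to G(c;\bm x)$ lifting the inclusion. Choose $\psi$ as the specialization of a graded lift over $\Z[X_1,\dots,X_d]$. In homological degree $i$, its entries are forms in $\bm x$ of degree $c(i+2)-(c+i)\geqslant c$. So $\psi_V$ is $g^c$ times a chain map, and its components from or to a summand $[g^c]$ or $[g]$ are null-homotopic. The augmentations show that its remaining component $V\to V$ is $g^c$.

Thus $P_V$ is a sum of copies of $[g^c]$ and, if $d\geqslant2$, of $[g]$. Meanwhile $Q_V$ has the summand $[g^a]$ and, if $d\geqslant2$, the summand $[g]$. Since $[g^{\ell a}]$ is in $\thick^\ell([g^a])$, we get $P_V\in\thick^\ell(Q_V)$.

\emph{Step 3: $W\notin\thick^{dp-1}(Q)$.} For $b\geqslant a$, consider
\[
F=F(b)=\Hom_A(G(b;\bm x),A)=(F^0\to\dots\to F^{d-1})\,.
\]
We claim that $\m$ kills $\h^i(F/\m^aF)$ for $0\leqslant i\leqslant d-2$. Over the polynomial ring $\operatorname{gr}_\m A$, the analogous complex computes $\Ext^i((X_1,\dots,X_d)^b,\operatorname{gr}_\m A)$. In this range of $i$, that module is zero for $i>0$, and for $i=0$ it is generated by a vector of forms of degree $b$. So every cocycle whose entries are forms of degree less than $b$ is a coboundary. Now let $z\in\m^jF^i$ with $j\leqslant a-2$ and $\del z\in\m^aF^{i+1}$. The class of $z$ modulo $\m^{j+1}$ is such a cocycle, so subtracting a coboundary moves $z$ into $\m^{j+1}F^i$. Hence each class is represented in $\m^{a-1}F^i$, which proves the claim.

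Let $\mathcal G$ be the ideal of $Q$-ghosts, with $\mathcal G^0$ the class of all morphisms. By the claim, for $1\leqslant j\leqslant d-1$ the projection of brutal truncations $F^{\leqslant j}\to F^{\leqslant j-1}$ lies in $\mathcal G$ after multiplication by any $x_i$. So for monomials $u,e$ in $\bm x$ of degrees $d-1$ and $b$, the map
\[
F(b)\to F^0\to A\,,\qquad \xi\mapsto u\,\xi(e)\,,
\]
lies in $\mathcal G^{d-1}$. The dual $A\to F(a)$ of the augmentation has entries in $\m^a$, so it lies in $\mathcal G$. Composing, multiplication on $A$ by any monomial of degree $a+d-1$ lies in $\mathcal G^d$.

The monomial $u=x_1^{(m-1)c}(x_1\cdots x_d)^{c-1}$ has degree
\[
pa-d=(d-1)+(p-1)(a+d-1)\,.
\]
Consequently the map $\alpha\colon F(c)\to A$ given by $\xi\mapsto u\,\xi(x_1^c)$ lies in $\mathcal G^{dp-1}$.

Set $L=\m^c/J^{m+1}$. The surjection $\m^c\to L$ is a cycle of $L\otimes F(c)$, and $L\otimes\alpha$ sends it to $x_1^{mc}(x_1\cdots x_d)^{c-1}$. This element of $L$ is nonzero, because $J^m/J^{m+1}$ is free over $A/J$ on the monomials in $\bm x^c$ of degree $m$, and $(x_1\cdots x_d)^{c-1}\notin J$. So $\alpha$ is not a $W$-ghost, and the ghost lemma completes this step.

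\emph{Step 4: the curvature.} Write $w=\sum_ia_ib_i$ with $a_i,b_i\in\m^s$ homogeneous. Set $K=\bigotimes_i\{a_i,b_i\}$, with $K=A$ if $w=0$. The functor $K\otimes-$ is exact and commutes with base change. So $K\otimes W$ is in $\thick^m(K\otimes P)$, and $\ell(K\otimes P,K\otimes Q)\leqslant\ell$.

Let $L$ be $A/\m^a$ or $\m^c/J^{m+1}$; both are killed by $\m^s$. For $X$ in $\perf(A,0)$ there is a natural quasi-isomorphism
\[
\Hom_A(K\otimes D(L),K\otimes X)\simeq\Hom_A(K,K)\otimes L\otimes X\,.
\]
As $\del^K$ has entries in $\m^s$, the right side is a nonempty sum of shifts of $L\otimes X$. Hence $K\otimes-$ takes $Q$-ghosts to $(K\otimes Q)$-ghosts, while $K\otimes\alpha$ is not a $(K\otimes W)$-ghost. The objects $K\otimes P$ and $K\otimes Q$ are as required.
\end{proof}

\section{The classification over a Koszul complex}\label{s_koszul}

We return to the notation of the introduction, with $R$ any commutative ring. Thus $E$ is the exterior algebra on $e_1,\dots,e_n$ with $\del e_i=f_i$.

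\begin{chunk}\label{strict}
Call a dg $E$-module $F$ \textbf{strict} if it is finitely generated and projective over $R$. For such an $F$, set
\[
\mathsf hF=A\otimes_RF\quad\text{with differential}\quad 1\otimes\del^F+\sum_i\chi_i\otimes e_i\,.
\]
Let $U$ be a dg $E$-module that, over $R$, is perfect, bounded below, and finitely generated projective in each degree. For $q\gg0$ the quotient $U/(U_{>q}+\del U_{q+1})$ is strict, and the projection onto it is a quasi-isomorphism.

Each $M$ in $\Df(E/R)$ has a semifree resolution $U$ of this kind. Indeed, at each stage of attaching cells the cone of the map to $M$ is perfect over $R$, so its lowest homology module is finitely generated. Thus $M$ is isomorphic to a strict module.
\end{chunk}

The proof of the equivalence uses the same bimodule as \cite{Martin} and the usual filtration argument of Koszul duality.

\begin{theorem}\label{BGG}
The construction $\mathsf h$ induces an equivalence $\Df(E/R)\to\perf(A,w)$.
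\end{theorem}

\begin{proof}
For $P$ in $\perf(A,w)$, the quotient $\overline P=P/(\chi_1,\dots,\chi_n)P$ is a bounded complex of finitely generated projective $R$-modules, and $P\cong A\otimes_R\overline P$ as graded modules. Suppose $\overline P$ is contractible, and lift a contraction to a map $\gamma$ on $P$. Then $\del\gamma+\gamma\del$ is an automorphism by the graded Nakayama lemma, so $P$ is contractible. Applied to cones, this shows that a morphism $\beta$ is invertible in $\perf(A,w)$ if $\overline\beta$ is a quasi-isomorphism.

Let $\Gamma$ be the graded $R$-dual of $A$. Define a dg $E$-module
\[
\mathsf tP=E\otimes_R\Gamma\otimes_AP\quad\text{with differential}\quad\del^E-\sum_ie_i\chi_i+\del^P\,.
\]
This gives an exact functor $\mathsf t\colon\perf(A,w)\to\D(E)$. As a graded module $\mathsf tP$ is $E\otimes_R\Gamma\otimes_R\overline P$. Filtering by the degree in $\Gamma\otimes_R\overline P$, which is bounded below, shows that $\mathsf tP$ is semiprojective.

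Give $E_i\otimes_R\Gamma_{2j}\otimes_R\overline P$ weight $i+j$. The differential does not raise weight, and the part of weight zero is $\overline P$. For $r>0$, the subquotient of weight $r$ is the tensor product of $\overline P$ with the dual of the $r$th strand of the Koszul complex on $\chi_1,\dots,\chi_n$. That strand is split exact over $R$. So the inclusion $\iota\colon\overline P\to\mathsf tP$ is a quasi-isomorphism, and $\mathsf tP$ is in $\Df(E/R)$.

For strict $F$ we have $\mathsf hF\cong\Hom_R(\Gamma,F)$, and adjunction gives an isomorphism of complexes
\[
\Hom_E(\mathsf tP,F)\cong\Hom_A(P,\mathsf hF)\,.
\]
If $\alpha$ on the left corresponds to $\beta$ on the right, then $\overline\beta=\alpha\iota$. Taking $\beta=\id$ shows that the counit $\mathsf{th}F\to F$ is a quasi-isomorphism, so $\mathsf t$ is essentially surjective. Taking for $\alpha$ the truncation of $\mathsf tP$ in \ref{strict} shows that every $P$ is isomorphic to some $\mathsf hF$. Finally, the composite
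\[
\Hom_{\perf(A,w)}(P,\mathsf hF)\xrightarrow{\ \mathsf t\ }\Hom_{\D(E)}(\mathsf tP,\mathsf{th}F)\cong\Hom_{\D(E)}(\mathsf tP,F)
\]
is the adjunction, which is bijective since $\mathsf tP$ is semiprojective. So $\mathsf t$ is fully faithful, and $\mathsf h$ gives its quasi-inverse.
\end{proof}

\begin{remark}
The resulting action is explicit. Let $\Lambda$ be the Koszul complex on $n$ zeros, so that $\perf(A,0)\simeq\Df(\Lambda/R)$. A strict dg $\Lambda$-module $L$ sends a strict dg $E$-module $F$ to $L\otimes_RF$, on which $e_i$ acts as $e_i\otimes1+1\otimes e_i$.
\end{remark}

We now decide when this action can be ignored. In the next three results $R$ is noetherian.

\begin{lemma}\label{fiber}
Let $\m\supseteq(\f)$ be a maximal ideal of $R$ such that $\f$ is linearly independent in $\m/\m^2$. Each $\q\in\supp(A,w)$ that contains $\m$ also contains $\chi_1,\dots,\chi_n$.
\end{lemma}

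\begin{proof}
Let $(B,\mathfrak n)$ be the ordinary localization of $A$ at $\q$. As $\q$ is in $\supp(A,w)$, we have $w\in\mathfrak n^2$ by \cite[Proposition~3.2]{LP}. The map $R_\m\to B$ is flat and local with regular closed fiber, so $\m/\m^2\otimes_RB/\mathfrak n\to\mathfrak n/\mathfrak n^2$ is injective. Hence $\sum_if_i\otimes\chi_i$ is zero in its source, and each $\chi_i$ lies in $\mathfrak n$.
\end{proof}

\begin{proposition}\label{sufficient}
Assume \eqref{star}. If $P,Q$ are in $\perf(A,w)$ and $\supp P\subseteq\supp Q$, then $P$ is in $\thick(Q)$.
\end{proposition}

\begin{proof}
We first reduce to the local case, as in \cite{Letz}. Let $\mathfrak a_r\subseteq R$ be the annihilator of the morphism $P\to P_r$ in Lemma~\ref{converse}. These ideals form an ascending chain. If $P_\m$ is in $\thick(Q_\m)$ for a maximal ideal $\m$ of $R$, then the ghost lemma gives $\mathfrak a_r\not\subseteq\m$ for some $r$. If this happens for all $\m$, then some $\mathfrak a_r$ is $R$, and $P$ is in $\thick(Q)$.

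So let $(R,\m)$ be local. If some $f_i$ is a unit, then $E$ is acyclic and the category is zero. If $R$ is regular and $n\geqslant1$, apply Proposition~\ref{finite} and Theorem~\ref{BS}. It remains to treat the case where $\f$ is linearly independent in $\m/\m^2$, which includes $n=0$.

The support of $P$ defines a closed subset of $\operatorname{Proj}A$. By Lemma~\ref{fiber} it misses the closed fiber, so it is empty. Thus each $\chi_i$ acts nilpotently on $P$, by \ref{support}. If $\chi_i^j$ acts as zero on an object $X$, then $X$ is a retract of a shift of the cone of $\chi_i^j$ on $X$, and this cone is built from the cone of $\chi_i$. Treating the variables in turn gives
\[
P\in\thick(K\otimes_AP)\,,
\]
where $K\in\perf(A,0)$ is the totalized Koszul resolution of $R$ over $A$.

For $X,C$ in $\perf(A,0)$, the map $\Hom_A(X,K\otimes_AC)\to\Hom_A(X,\overline C)$ is a quasi-isomorphism by \ref{flat}. By Yoneda's lemma, $K\otimes_AC$ depends only on $\overline C$ up to isomorphism. Hence $K\otimes_AC\cong K\otimes_R\overline C$, which lies in $\thick(A)$. With $C$ as in Theorem~\ref{tensor}, we obtain
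\[
K\otimes_AP\in\thick(K\otimes_AC\otimes_AQ)\subseteq\thick(Q)\,.\qedhere
\]
\end{proof}

\begin{proposition}\label{necessary}
Suppose \eqref{star} fails at $\m$, and set $k=R/\m$. There are objects $P_\pi$ of $\perf(A,w)$, indexed by the monic irreducible polynomials $\pi\in k[y]$, which all have the same support, and none of which lies in the thick subcategory generated by the others.
\end{proposition}

\begin{proof}
After renumbering, $f_1+\sum_{i>1}c_if_i$ lies in $\m^2$ for some $c_i\in R$. Replacing $f_1$ by this element, and $\chi_i$ by $\chi_i-c_i\chi_1$ for $i>1$, does not change $(A,w)$. So we may assume $f_1=\sum_{j=1}^rx_ja_j$, where the $x_j$ generate $\m$ and the $a_j$ lie in $\m$.

Write the $\m$-adic completion as $\widehat R=S/I$, with $(S,\mathfrak n)$ regular local and $I\subseteq\mathfrak n^2$. As $R_\m$ is singular, $I\neq0$. Choose an ideal $I'\subset I$ with $I/I'\cong k$, and set $R'=S/I'$, with maximal ideal $\m'$. The kernel of $R'\to\widehat R$ is $k\epsilon$ for a nonzero $\epsilon\in(\m')^2$. We mark lifts to $R'$ with a prime. The $x_j'$ generate $\m'$.

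Let $Z$ be the kernel of the map $\m^{\oplus r}\to R$ given by the $x_j$. By flatness, $\widehat R\otimes_RZ$ is the corresponding kernel over $\widehat R$. The formula $z\mapsto\sum_jx_j'z_j'$ defines a linear map $\widehat R\otimes_RZ\to k\epsilon$. It is onto because $\epsilon\in(\m')^2$, so its restriction to $Z$ is onto as well. Choose $z_1,\dots,z_r\in\m$ with
\[
\sum_jx_jz_j=0\ \text{ in }R\quad\text{and}\quad\sum_jx_j'z_j'=\epsilon\ \text{ in }R'.
\]

Lift $\pi$ to a monic $\tilde\pi\in R[y]$. Over $A[y]/(\tilde\pi)$, with $|y|=0$, form
\[
P_\pi=\bigotimes_{j=1}^r\{x_j,(a_j+yz_j)\chi_1\}\otimes\bigotimes_{i=2}^n\{\chi_i,f_i\}\,.
\]
It is finite free over $A$ with curvature $w$. Its differential has entries in the prime $\q=\m A+(\chi_2,\dots,\chi_n)$, and $\q$ acts null-homotopically on it. Hence $\supp P_\pi=\mathcal Z(\q)$.

To separate these objects, map $A$ to $\widehat R$ by $\chi_1\mapsto1$ and $\chi_i\mapsto0$ for $i>1$. Then $w$ maps to $f_1$, and we fix the lift $f'=\sum_jx_j'a_j'$. For $P$ in $\perf(A,w)$, lift $P_{\widehat R}$ to a $\Z/2$-graded free $R'$-module with an odd endomorphism $\del'$. The equation
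\[
(\del')^2=f'+\epsilon\,\theta
\]
defines an endomorphism $\theta$ of $P_k$. It commutes with the differential, since $\del'$ commutes with its square. If $\phi'$ lifts a chain map $\phi$, then $\del'\phi'-\phi'\del'=\epsilon\gamma$ for some $\gamma$, and therefore $\theta\phi-\phi\theta=\del\gamma+\gamma\del$ over $k$. So $\theta$ induces a natural endomorphism of $\h(P_k)$ that does not depend on the lifts.

Let $y$ act as $\theta$. Then $P\mapsto\h(P_k)$ takes triangles to exact sequences of $k[y]$-modules, and the $k[y]$-module $\h(P_k)$ is unchanged by shifting $P$. So the objects on whose homology $\pi(\theta)$ is invertible form a thick subcategory $\T_\pi$.

Lifting the formula for $P_\pi$ term by term gives $(\del')^2=\sum_jx_j'(a_j'+yz_j')=f'+\epsilon y$. The differential vanishes over $k$, so $\h((P_\pi)_k)$ is a nonzero sum of copies of $k[y]/(\pi)$. Thus $\T_\pi$ contains every member of the family except $P_\pi$.
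\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Part (1) is Theorem~\ref{BGG}, and (2) then follows from Theorem~\ref{tensor}. Under \eqref{star}, Proposition~\ref{sufficient} gives $C\otimes_AQ\in\thick(Q)$ for all $C$ in $\perf(A,0)$, so each thick subcategory is a tensor submodule. If \eqref{star} fails, the nonempty subfamilies of the infinite family in Proposition~\ref{necessary} generate uncountably many distinct thick subcategories with the same support. By (2), at most one of them is a tensor submodule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The ring $A$ is a regular domain of dimension $d$, and $\ell(M,N)=\ell(\mathsf hM,\mathsf hN)$. Containment of supports makes this number finite, by Proposition~\ref{finite}. If it is finite, then Theorems~\ref{BS} and~\ref{BGG} give the bound in (1). In particular $M\in\thick(N)$, and so $\V_E(M)\subseteq\V_E(N)$. For (2), apply Theorem~\ref{sharp} with $\bm x$ a regular system of parameters of $R$ followed by $\chi_1,\dots,\chi_n$.
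\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
Let $F$ be a strict model of $M$, and set $F^*=\Hom_R(F,R)$. Since $E\cong\shift^nE^*$ as dg $E$-modules, $\RHom_E(M,E)\simeq\shift^nF^*$. Between $(F_j)^*$ and $(F_{j+1})^*$, the differential and the operators $e_i$ are the transposes of those on $F$, all multiplied by $(-1)^{j+1}$. After rescaling each $(F_j)^*$ by a sign, the differential of $\mathsf h(F^*)$ is therefore the transpose of that of $\mathsf hF$.

By \ref{support} the two objects have the same support, and Theorem~\ref{thmA}(2) gives the first claim. In the regular case their differentials have the same invariant factors over each $V$. So $\ell(F^*,F)=1$ by Lemma~\ref{dvr}(1), and Theorem~\ref{thmB} gives the second claim.
\end{proof}

We close with two remarks on singular base rings.

\begin{remark}
When $R$ is local and $\f$ is a regular sequence, linear independence in $\m/\m^2$ says that $R\to R/(\f)$ is an exceptional complete intersection map. Iyengar, Letz, Liu and Pollitz \cite{ILLP} characterize these maps through the lattices of thick subcategories of complexes with finite length homology. Theorem~\ref{thmA}(3) shows that, for singular $R$, they are also exactly the maps for which support classifies the thick subcategories of $\Df(E/R)$.
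\end{remark}

\begin{remark}
For regular $R$ one has $\supp(A,w)=\{\p\mid w\in\p^2A_\p\}$ by \cite[Proposition~3.2]{LP}. This formula can fail for singular $R$, even under \eqref{star}. Take $R=k[x,y,z]/(xy-z^2)$ with $k$ a field, and $\f=x$. The prime $\p=(x,z)A$ satisfies $w\in\p^2A_\p$. But $(x,y,z)A$ contains $\p$ and is not in $\supp(A,w)$, by Lemma~\ref{fiber}, so neither is $\p$. We do not know an elementary description of $\supp(A,w)$ that is valid over every base ring.
\end{remark}

\end{document}
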